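\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newcommand{\mr}{\textup{\textsc{mr}}}
\newcommand{\opt}{\textup{\textsc{opt}}}
\newcommand{\tsp}{\textup{\textsc{tsp}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Simpler Robust Algorithms for TSP and Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In robust optimization with interval data, each edge cost is known only to lie in a range $[\ell_e,u_e]$, and a solution is judged by its regret against the optimum in hindsight. Ganesh, Maggs, and Panigrahi proved that the traveling salesman and Steiner tree problems admit constant approximations in this model. We give a short proof of their theorem. It suffices to run the double-tree algorithm on the weights $u+2\ell$, and ordinary path-exchange local search on the weights $u+4\ell$. For Steiner tree, this removes the linear program, the separation oracle, the two-objective local search and the rounding step, and it improves the guarantee from $(2755,64)$ to $(16+\epsilon,20+\epsilon)$. For the traveling salesman problem it gives $(4,6)$ in a few lines. We also obtain the original constants $(4.5,3.75)$, by a short argument that runs Christofides' algorithm with convex edge costs.
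\end{abstract}

\section{Introduction}
\label{sec:intro}

A route or a network often has to be chosen before its costs are known. A bus line is fixed months before the traffic it will meet, and a pipeline is laid out before anyone digs. If the planner knows a lower and an upper estimate for each link, can she choose one solution that will look good however the costs turn out?

The usual measure of success is {\em regret}. A {\em realization} is a cost vector $d$ with $\ell_e\le d_e\le u_e$ for every edge $e$. Write $d(S)$ for the cost of a solution $S$ and $\opt(d)$ for the cost of a cheapest solution. The regret of $S$ is $\max_d\,[d(S)-\opt(d)]$, and $\mr$ denotes the smallest regret of any solution. Kasperski and Zieli\'nski~\cite{KZ06} showed that an optimal solution for the midpoint costs $(\ell+u)/2$ has regret at most $2\cdot\mr$. When the underlying problem is {\bf NP}-hard, no such guarantee is possible in polynomial time unless ${\bf P}={\bf NP}$, because $\ell=u$ gives $\mr=0$. Ganesh, Maggs, and Panigrahi~\cite{GMP} therefore call an algorithm {\em $(\alpha,\beta)$-robust} if its output $A$ satisfies
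\[
d(A)\le\alpha\cdot\opt(d)+\beta\cdot\mr\qquad\text{for every realization } d.
\]
Their main theorem is that constant $\alpha$ and $\beta$ can be achieved in polynomial time for the traveling salesman problem (\tsp) and for Steiner tree. Their constants are $(4.5,3.75)$ and $(2755,64)$, respectively. In this paper, we give a simpler proof of that theorem with no loss in the constants.

\subsection{Problem Definition and Results}

The input is a connected undirected graph $G=(V,E)$ with at least two vertices, and rational bounds $0\le\ell_e\le u_e$, which we scale to be integers. In \tsp, a solution is a closed walk through all vertices; as in~\cite{GMP}, it may repeat vertices and edges. We identify such a {\em tour} with its vector of edge multiplicities, that is, with a connected spanning multigraph in which all degrees are even. In Steiner tree, a solution is a connected subgraph containing a given set of terminals.

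\begin{theorem}[Robust Approximations]\label{thm:main}
There are deterministic polynomial-time algorithms that are $(4.5,3.75)$-robust for \tsp{} and, for any fixed $\epsilon>0$, $(16+\epsilon,20+\epsilon)$-robust for Steiner tree.
\end{theorem}

\noindent{\bf Remark:}
If any constants will do, Sections~\ref{sec:general}, \ref{sec:double} and~\ref{sec:steiner} form a complete proof, which needs only minimum spanning trees and shortest paths. The rest of Section~\ref{sec:tsp} serves to match the pair $(4.5,3.75)$. When $\ell=0$, our Steiner tree algorithm is $(1,5+\epsilon)$-robust, compared with $(2.78,12.51)$ in~\cite{GMP}.

\smallskip
We identify edge sets with their indicator vectors, and write $c(y)=\sum_e c_ey_e$ and $z^+=\max\{z,0\}$. Throughout, $M$ is a fixed solution of minimum regret, which appears only in the analysis. Thus
\begin{equation}\label{eq:M}
d(M)\le\opt(d)+\mr\qquad\text{for every realization } d.
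\end{equation}
Let $d^S$ be the realization that equals $\ell_e$ on the edges used by $S$ and $u_e$ on all others. Taking $d=d^S$ gives
\begin{equation}\label{eq:test}
d^S(M)\le\ell(S)+\mr\qquad\text{for every solution } S.
\end{equation}

\subsection{Our Techniques}

The proof in~\cite{GMP} solves a linear program for the regret approximately and then rounds it. For Steiner tree, the separation oracle must find a tree that is good for two weight functions at once. This is done by a local search that guesses several parameters and alternates between forward and backward phases, and its analysis is the longest part of that paper. We avoid this route by comparing the output directly with $M$.

\smallskip\noindent{\bf Shifting the midpoint.}
As observed in~\cite{GMP}, a locally optimal Steiner tree $A$ for weights $c$ is a {\em difference approximation}: it satisfies $c(A\setminus M)\le\rho\, c(M\setminus A)$ with $\rho=4$. By~\eqref{eq:test}, we have $u(M\setminus A)\le\ell(A\setminus M)+\mr$. The obstacle to combining these bounds is the term $\ell(A\setminus M)$, which seems to call for a second objective. Our main observation is that for $c=u+\rho\ell$ this term appears on both sides with the same coefficient, and cancels. So the local optimum is itself robust. For $\rho=1$ this is the midpoint rule of~\cite{KZ06}. The same cancellation, with $\rho=2$, makes the double-tree algorithm robust.

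\smallskip\noindent{\bf Rounding with convex costs.}
To reach $(4.5,3.75)$ for \tsp, we keep two ideas from~\cite{GMP}. We compute a fractional tour $x$ of least regret against doubled spanning trees, and we look for an integral tour that exceeds a multiple of $x$ by little. Our LP needs only one variable per edge, besides the regret. The rounding theorem of~\cite{GMP} is stated for set systems, but a tour can use an edge twice, and the second use can add more to the excess than the first. We handle this directly, by showing that Christofides' algorithm~\cite{Chr76,Ser78} extends to convex edge costs.

\subsection{Related Work}

The book of Kouvelis and Yu~\cite{KY97} gives background on regret, and Kasperski and Zieli\'nski~\cite{KZ26} prove recent inapproximability results. Lower bounds on $\alpha$ and $\beta$ for our two problems appear in~\cite{GMP}, and we do not revisit them. The closest later work is by Klasing, M\"omke, and Naquin~\cite{KMN26}, who extend the Steiner tree proof of~\cite{GMP} to a class of local search algorithms and apply it to weighted $k$-set cover. Their framework retains the LP, the approximate separation oracle, the search with two objectives, and the rounding step.

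The local search we use is the standard key-path exchange (see, e.g.,~\cite{VSA96}). The factor $4$ for trees that admit no improving swap, and the degree count behind it, go back to Imase and Waxman~\cite{IW91}; see also Gupta and Kumar~\cite{GK14}. Its difference form is due to~\cite{GMP}, building on Gro\ss{} {\em et al.}~\cite{GGK18}. Our Lemma~\ref{lem:local} is a quantitative version of that bound, proved here from scratch. A difference approximation against all solutions says that $A$ becomes optimal once its own weights are divided by $\rho$, so it is also a certified solution in the sense of Makarychev and Makarychev~\cite{MM20}. Finally, the random tour in Lemma~\ref{lem:random} comes from Wolsey's analysis of Christofides' algorithm~\cite{Wol80}, in the sampling form used, e.g., in~\cite{AKS15}.

\subsection{Roadmap}

Section~\ref{sec:general} turns local search into a robust algorithm for general set systems. Section~\ref{sec:tsp} proves the \tsp{} half of Theorem~\ref{thm:main}, and Section~\ref{sec:steiner} proves the Steiner tree half. Section~\ref{sec:conclusion} lists two open questions.

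\section{A General Reduction for Robust Problems}
\label{sec:general}

Consider a problem whose solutions form a family $\mathcal S\subseteq2^E$, one member of which can be found in polynomial time. Let $m=|E|$, and let $\rho\ge1$ be a fixed integer. A {\em $\rho$-local search} is a polynomial-time procedure that takes integer weights $c\ge0$ and a solution $A\in\mathcal S$, and returns a solution $A'\in\mathcal S$ whose {\em gain} $\Delta=c(A)-c(A')$ is non-negative and satisfies
\begin{equation}\label{eq:local}
c(A\setminus S)\le\rho\, c(S\setminus A)+m\Delta\qquad\text{for all } S\in\mathcal S.
\end{equation}

\begin{theorem}\label{thm:general}
A problem with a $\rho$-local search has a polynomial-time $(\rho^2+\epsilon,\ \rho^2+\rho+\epsilon)$-robust algorithm for every fixed $\epsilon>0$.
\end{theorem}

\begin{proof}
Set $c=u+\rho\ell$. Start from any solution $A_0$, let $A_{i+1}=A_i'$, and let $\Delta_i=c(A_i)-c(A_{i+1})$. Among $A_0,\dots,A_N$, output the solution $A_i$ whose gain $\Delta_i$ is smallest. The number $N$ is fixed below.

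\smallskip\noindent{\em A solution with small gain is robust.}
Subtracting $\ell(M\cap S)$ from both sides of~\eqref{eq:test} gives
\begin{equation}\label{eq:sets}
u(M\setminus S)\le\ell(S\setminus M)+\mr\qquad\text{for all } S\in\mathcal S.
\end{equation}
For every $i$, by~\eqref{eq:local} with $S=M$ and then~\eqref{eq:sets} with $S=A_i$,
\begin{align*}
u(A_i\setminus M)+\rho\,\ell(A_i\setminus M)
&\le\rho\, u(M\setminus A_i)+\rho^2\ell(M\setminus A_i)+m\Delta_i\\
&\le\rho\,\ell(A_i\setminus M)+\rho\,\mr+\rho^2\ell(M\setminus A_i)+m\Delta_i.
\end{align*}
The terms $\rho\,\ell(A_i\setminus M)$ cancel, leaving
\begin{equation}\label{eq:cancel}
u(A_i\setminus M)\le\rho^2\ell(M\setminus A_i)+\rho\,\mr+m\Delta_i.
\end{equation}
Every realization $d$ has $d(A_i)\le d(A_i\cap M)+u(A_i\setminus M)$. So~\eqref{eq:cancel} and~\eqref{eq:M} give
\begin{equation}\label{eq:robust}
d(A_i)\le\rho^2d(M)+\rho\,\mr+m\Delta_i\le\rho^2\opt(d)+(\rho^2+\rho)\,\mr+m\Delta_i.
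\end{equation}

\smallskip\noindent{\em Some gain is small.}
Let $K=\rho\,\ell(M)+\mr$ and $\theta=\epsilon/(\rho+1)$. By~\eqref{eq:M}, $\theta K\le\epsilon\,(\opt(d)+\mr)$ for every $d$. It therefore suffices to show that $m\Delta_i\le\theta K$ for some $i\le N$. We take
\[
L=(\rho+1)^2(1+1/\theta)\,m\qquad\text{and}\qquad N=\lceil L\ln(1+L\,c(E))\rceil,
\]
which are polynomial in the input size.

Define $\Phi(S)=c(S)-c(M)+K$. By~\eqref{eq:sets}, $c(M\setminus S)\le\ell(S\setminus M)+K\le c(S\setminus M)+K$, so $\Phi(S)\ge0$ for all $S\in\mathcal S$. Since $c\le(\rho+1)u$, inequality~\eqref{eq:cancel} gives
\[
\Phi(A_i)\le c(A_i\setminus M)+K\le(\rho+1)(\rho K+m\Delta_i)+K\le(\rho+1)^2(K+m\Delta_i).
\]
Suppose that $m\Delta_i>\theta K$ for all $i\le N$. Then $\Phi(A_i)\le L\Delta_i$, and hence $\Phi(A_{i+1})=\Phi(A_i)-\Delta_i\le(1-1/L)\,\Phi(A_i)$. As $\Phi(A_0)\le L\Delta_0\le L\,c(E)$, we get $\Phi(A_N)<1$. But $\Delta_N$ is a positive integer, so $\Phi(A_{N+1})<0$, a contradiction.
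\end{proof}

When $\ell=0$, we have $K=\mr$, and~\eqref{eq:cancel} shows that the output costs at most $d(M)+(\rho+\epsilon)\,\mr$. In this case the algorithm is $(1,\rho+1+\epsilon)$-robust.

\section{Algorithms for the Robust Traveling Salesman Problem}
\label{sec:tsp}

This section proves the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tsp}
\tsp{} has a polynomial-time $(4.5,3.75)$-robust algorithm.
\end{theorem}

If a tour uses an edge three or more times, deleting two copies leaves a tour that costs no more in any realization. So we assume that $M\in\{0,1,2\}^E$. We fix a spanning tree $F$ among the edges used by $M$, and write $w=u-\ell$.

\subsection{Repairing the Double-Tree Algorithm}
\label{sec:double}

We begin with a bound that is not needed for Theorem~\ref{thm:tsp} but already gives constant $\alpha$ and $\beta$. It is shown in~\cite{GMP} that doubling a minimum spanning tree for the midpoint costs is not $(\alpha,\beta)$-robust for any constants. Counting $\ell$ twice repairs this.

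\begin{lemma}\label{lem:double}
If $T$ is a minimum spanning tree for the weights $u+2\ell$, then the tour $2T$ is $(4,6)$-robust.
\end{lemma}

\begin{proof}
The minimality of $T$, and~\eqref{eq:test} with $S=2T$, give
\[
u(T\setminus F)+2\ell(T)\le u(F\setminus T)+2\ell(F)
\qquad\text{and}\qquad
u(F\setminus T)+\ell(F\cap T)\le2\ell(T)+\mr.
\]
Adding them yields $u(T\setminus F)\le\ell(F\cap T)+2\ell(F\setminus T)+\mr$. So for every realization $d$, by~\eqref{eq:M},
\[
d(T)\le d(F\cap T)+u(T\setminus F)\le2d(F)+\mr\le2\,\opt(d)+3\,\mr.\qedhere
\]
\end{proof}

\subsection{LP Relaxation}
\label{sec:lp}

Let $\delta(U)$ be the set of edges with exactly one end in $U$. For $O\subseteq V$, an {\em $O$-join} is an edge set whose odd-degree vertices are exactly those of $O$. If $T$ is a spanning tree, $O_T$ is its set of odd-degree vertices, and $J$ is an $O_T$-join, then $T+J$ is a tour. We use two classical facts.

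\begin{fact}[Tutte~\cite{Tut61}, Nash-Williams~\cite{NW61}]\label{fact:trees}
Every $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees.
\end{fact}

\begin{fact}[Edmonds and Johnson~\cite{EJ73}]\label{fact:joins}
Let $|O|$ be even. A minimum-weight $O$-join can be found in polynomial time. If $y\ge0$ has $y(\delta(U))\ge1$ whenever $|U\cap O|$ is odd, then some convex combination of $O$-joins is at most $y$ in every coordinate.
\end{fact}

The next lemma is the separation argument of~\cite{GMP}, written with edge variables only.

\begin{lemma}\label{lem:lp}
In polynomial time one can find a rational $x\in[0,2]^E$ such that $x(\delta(U))\ge2$ for all $\emptyset\ne U\subsetneq V$, and $d(x)\le2\,\opt(d)+\mr$ for all realizations $d$.
\end{lemma}

\begin{proof}
Minimize $r$ subject to $x\in[0,2]^E$, the cut constraints, and
\[
d^T(x)-2\ell(T)\le r\qquad\text{for every spanning tree } T.
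\]
The left side equals $u(x)-\sum_{e\in T}(w_ex_e+2\ell_e)$. So a minimum cut and a minimum spanning tree separate the constraints exactly, and the ellipsoid method~\cite{GLS88} finds an optimum $(x,r)$ in polynomial time. By~\eqref{eq:test} with $S=2T$, the pair $(M,\mr)$ is feasible, so $r\le\mr$. Given $d$, let $T$ be a spanning tree inside an optimal tour for $d$. Since $0\le x_e\le2$, we have $d(x)-2d(T)\le d^T(x)-2\ell(T)\le\mr$. Finally, $d(T)\le\opt(d)$.
\end{proof}

Fix this $x$, and let $p_e=(1-x_e)^+(1-x_e/2)$. We show that $M$ cannot spend much on edges where $x$ is small.

\begin{lemma}\label{lem:random}
$\sum_eM_e(\ell_e+w_ep_e)\le\frac32\ell(x)+\mr$.
\end{lemma}

\begin{proof}
Choose a positive integer $k$ such that $kx$ is integral. By Fact~\ref{fact:trees}, the multigraph $kx$ has $k$ edge-disjoint spanning trees. A uniformly random one, $T$, satisfies $\Pr[e\in T]\le x_e$. Given $T$, Fact~\ref{fact:joins} provides a random $O_T$-join $J$ with $\Pr[e\in J\mid T]\le x_e/2$. The tour $S=T+J$ has $\mathbb E[\ell(S)]\le\frac32\ell(x)$. It avoids $e$ with probability at least $p_e$, so $\mathbb E[d^S_e]\ge\ell_e+w_ep_e$. Now take expectations in~\eqref{eq:test}.
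\end{proof}

\subsection{Rounding with Convex Costs}
\label{sec:round}

Suppose that using an edge $e$ exactly $k$ times costs $f_e(k)$, and write $f(y)=\sum_ef_e(y_e)$. For linear costs, the following bound is Christofides' factor $3/2$.

\begin{lemma}\label{lem:convex}
Given convex functions $f_e:\{0,1,2\}\to\mathbb Q_{\ge0}$ with $f_e(0)=0$, one can find in polynomial time a tour $A\in\{0,1,2\}^E$ with $f(A)\le\frac12\sum_eM_e\,(f_e(1)+f_e(2))$.
\end{lemma}

\begin{proof}
Let $T$ be a minimum spanning tree for the weights $f_e(2)$. Let $J$ be a minimum $O_T$-join for the marginal costs $g_e=f_e(T_e+1)-f_e(T_e)\ge0$, and output $A=T+J$. Fact~\ref{fact:joins} applies to $y=M/2$, so
\[
2f(A)=2f(T)+2g(J)\le2f(T)+g(M).
\]
By convexity, $f_e(T_e)+(k-T_e)g_e\le f_e(k)$ for $k\in\{0,1,2\}$. Add the cases $k=2T_e$ and $k=M_e$, and sum over $e$. Together with the minimality of $T$, this gives
\[
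2f(T)+g(M)\le f(2T)+f(M)\le f(2F)+f(M).
\]
An edge with $M_e=0$ contributes nothing to the right side. Any other edge contributes at most $f_e(2)+f_e(M_e)\le M_e\,(f_e(1)+f_e(2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
Compute $x$ by Lemma~\ref{lem:lp}, let $s_e=\frac94x_e$, and output the tour $A$ of Lemma~\ref{lem:convex} for the costs
\[
f_e(k)=\ell_ek+w_e(k-s_e)^+.
\]
We first check that
\begin{equation}\label{eq:scalar}
(1-s_e)^++(2-s_e)^+=\max\{0,\ 2-s_e,\ 3-2s_e\}\le3p_e.
\end{equation}
If $x_e\ge1$, both sides are zero. Otherwise $3p_e=3-\frac92x_e+\frac32x_e^2$ is non-negative, and
\[
3p_e-(2-s_e)=\left(1-\tfrac98x_e\right)^2+\tfrac{15}{64}x_e^2\ge0,
\qquad
3p_e-(3-2s_e)=\tfrac32x_e^2\ge0.
\]
By~\eqref{eq:scalar}, $f_e(1)+f_e(2)\le3(\ell_e+w_ep_e)$. So Lemmas~\ref{lem:convex} and~\ref{lem:random} give $f(A)\le\frac94\ell(x)+\frac32\mr$.

Now let $d$ be any realization. Since $0\le d_e-\ell_e\le w_e$,
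\[
d_eA_e=\ell_eA_e+(d_e-\ell_e)(A_e-s_e)+(d_e-\ell_e)s_e\le f_e(A_e)+(d_e-\ell_e)s_e.
\]
Summing over $e$ and using Lemma~\ref{lem:lp}, we obtain
\[
d(A)\le f(A)+\tfrac94\bigl(d(x)-\ell(x)\bigr)\le\tfrac94d(x)+\tfrac32\mr\le4.5\,\opt(d)+3.75\,\mr.\qedhere
\]
\end{proof}

\section{Local Search for the Robust Steiner Tree Problem}
\label{sec:steiner}

This section proves the second half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:steiner}
For every fixed $\epsilon>0$, Steiner tree has a polynomial-time $(16+\epsilon,20+\epsilon)$-robust algorithm.
\end{theorem}

We may assume that there are at least two terminals. Let $\mathcal S$ be the family of trees that contain all terminals and whose leaves are all terminals. Every solution can be pruned to a member of $\mathcal S$, so restricting to $\mathcal S$ changes neither $\opt(d)$ nor $\mr$.

A {\em key vertex} of $A\in\mathcal S$ is a terminal or a vertex of degree at least $3$ in $A$. Cutting $A$ at its key vertices partitions its edges into at most $m$ {\em key paths}. To {\em exchange} a key path $P$, delete its edges and inner vertices, and reconnect the two remaining subtrees by a $c$-shortest path that has no inner vertex in either. The result lies in $\mathcal S$, because a non-terminal end of $P$ keeps degree at least $2$. Let $A'$ be the cheapest tree obtained by exchanging one key path. It is found with one shortest path computation per key path. The gain $\Delta=c(A)-c(A')$ is non-negative, since $P$ can replace itself.

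\begin{lemma}\label{lem:local}
For all $A,S\in\mathcal S$, we have $c(A\setminus S)\le4\,c(S\setminus A)+m\Delta$.
\end{lemma}

\begin{proof}
List the terminals as $t_1,\dots,t_k$ in the order in which a depth-first search of $S$ first visits them. Let $Q_j$ be the path in $S$ from $t_j$ to $t_{j+1}$, for $1\le j<k$. Each edge of $S$ lies on at most two of these paths. For each key path $P$ of $A$ and each $j$, put
\[
a_P=c(P\setminus S)-\Delta\qquad\text{and}\qquad b_j=c(Q_j\setminus A).
\]
Then $\sum_Pa_P\ge c(A\setminus S)-m\Delta$ and $\sum_jb_j\le2\,c(S\setminus A)$. So it suffices to prove that $\sum_Pa_P\le2\sum_jb_j$.

First, {\em if $P$ separates $t_j$ from $t_{j+1}$ in $A$, then $a_P\le b_j$.} Indeed, $Q_j$ then has a subpath $Q$ that joins the two subtrees left by deleting $P$ and has no inner vertex in either. Every edge of $Q\cap A$ lies in $P\cap S$. No exchange gains more than $\Delta$, so $c(P)-\Delta\le c(Q)\le b_j+c(P\cap S)$, as required.

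Next, we show that for every $\tau\ge0$,
\begin{equation}\label{eq:count}
|\{P:a_P>\tau\}|\le2\,|\{j:b_j>\tau\}|.
\end{equation}
Let $q$ be the left side, and assume $q\ge1$. Deleting these $q$ key paths leaves $q+1$ components. View them as the nodes of a tree whose edges are the deleted paths. A component with no terminal has degree at least $3$ in this tree: it contains a non-terminal key vertex, and each of the three or more branches of $A$ at that vertex must leave the component to reach a leaf. If $h$ components contain terminals, summing degrees gives $2q\ge h+3(q+1-h)$, so $h-1\ge q/2$. The sequence $t_1,\dots,t_k$ meets all $h$ of these components. Hence for at least $h-1$ indices $j$, some deleted path $P$ separates $t_j$ from $t_{j+1}$, and then $b_j\ge a_P>\tau$. This proves~\eqref{eq:count}.

Integrating~\eqref{eq:count} over $\tau\ge0$ gives $\sum_Pa_P^+\le2\sum_jb_j$.
\end{proof}

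\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Pruning a spanning tree of $G$ gives an initial member of $\mathcal S$. By Lemma~\ref{lem:local}, the map $A\mapsto A'$ is a $4$-local search. Apply Theorem~\ref{thm:general} with $\rho=4$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The midpoint rule extends to \tsp{} and Steiner tree once the lower bounds are given extra weight, and this yields a short proof of the theorem of Ganesh, Maggs, and Panigrahi. Two questions remain. Does Steiner tree have a $\rho$-local search with $\rho<4$? By Theorem~\ref{thm:general}, this would lower both constants. And can $(4.5,3.75)$ be reached for \tsp{} without solving a linear program?

\end{document}
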